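\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\newcommand{\inv}{{-1}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\To}{\Rightarrow}
\newcommand{\dar}{\mathbin{\downarrow}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\pb}{pb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Map}{Map}

\title{2-categorical opfibrations and $S^{-1}S$ without faithful translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

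\begin{document}

\begin{abstract}
We show that every permutative Gray monoid $M$ has a natural group completion, given by a sub-2-category of the 2-category $M^\inv M$ of Gurski, Johnson, and Osorno. For a 2-groupoid this is all of $M^\inv M$, so their hypothesis of faithful translations is unnecessary. Two examples show that $M^\inv M$ itself can fail to be a group completion if either 1-cells or 2-cells are not invertible. We also solve their problem of imposing faithful translations functorially within a stable homotopy type, and we remove the invertibility hypothesis from their comparison of strict and lax pullbacks. Finally, we show that faithful translations are unnecessary for symmetric monoidal $n$-groupoids for every $n\ge1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quillen's construction $S^\inv S$ \cite{Gra76} group completes a symmetric monoidal category $S$, provided that $S$ is a groupoid and the translations $s\oplus-$ are faithful. The proof has two ingredients. The category $S^\inv S$ is opfibered over a contractible category, and the fibers of an opfibration have the homotopy types of the corresponding comma categories. Gurski, Johnson, and Osorno \cite{GJO21} extended both ingredients to 2-categories, under hypotheses of invertibility and faithfulness.

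The purpose of this paper is to remove those hypotheses. Our main result is Theorem~\ref{thm:main} below. It rests on the following comparison, which we prove as Theorem~\ref{thm:comparison}.

\begin{thm}\label{thm:intro-comparison}
Let $P\colon K\to L$ be an opfibration of 2-categories and let $F\colon J\to L$ be any 2-functor. The inclusion $\pb(P,F)\to P\dar F$ of the strict pullback in the lax comma object induces a homotopy equivalence on classifying spaces.
\end{thm}

This is proved in \cite{GJO21} when all 2-cells of $L$ are invertible. Quillen's Theorem~B for opfibrations and the homology spectral sequence of an opfibration now hold over an arbitrary base as well (Corollaries~\ref{cor:B} and~\ref{cor:ss}).

\subsection{Group completion and the $S^\inv S$ construction}

Every symmetric monoidal bicategory is equivalent to a permutative Gray monoid \cite{SP11,GJO17}, so we work with these. When a permutative Gray monoid $S$ acts on a 2-category $X$, there is a 2-category $S^\inv X$. The main theorem of \cite{GJO21} says that $S\to S^\inv S$ is a group completion if $S$ is a 2-groupoid with faithful translations.

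For a permutative Gray monoid $M$, let $M^\simeq$ be the sub-2-category consisting of all objects, the equivalences, and the invertible 2-cells between them. It acts on $M$, and we put
\[
\overline M=(M^\simeq)^\inv M .
\]

\begin{thm}\label{thm:main}
Let $M$ be any permutative Gray monoid.
\begin{enumerate}
\item The 2-category $\overline M$ is a permutative Gray monoid, and $i\colon M\to\overline M$ is a strict functor, natural in strict functors of $M$.
\item The functor $i$ is a group completion on classifying spaces.
\end{enumerate}
In particular, $S\to S^\inv S$ is a group completion whenever the permutative Gray monoid $S$ is a 2-groupoid.
\end{thm}

It is natural to ask whether the passage to $M^\simeq$ is needed, that is, whether $S^\inv S$ is always a group completion. It is not. The positive half of the next result concerns a class of permutative Gray monoids that we call \emph{stably rigid} (Definition~\ref{defn:rigid}). This class contains all 2-groupoids and all those whose hom-categories are posets.

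\begin{thm}\label{thm:intro-sharp}\leavevmode
\begin{enumerate}
\item If $S$ is stably rigid, then $S\to S^\inv S$ is a group completion if and only if $S^\inv *$ is acyclic. The latter holds whenever the 2-cells of $S$ are invertible.
\item There are permutative Gray monoids $S$ with faithful translations for which $S\to S^\inv S$ is not a group completion: one in which all 1-cells are invertible, and one in which all 2-cells are invertible.
\end{enumerate}
\end{thm}

Part (1) is contained in Theorem~\ref{thm:technical}, and part (2) is Examples~\ref{ex:two} and~\ref{ex:one}. The second example shows that the criterion in (1) fails without stable rigidity. We do not classify the remaining $S$ for which $S^\inv S$ is a group completion.

\subsection{Faithful translations}

The open problem in \cite[\S1.3]{GJO21} asks for a functorial and purely algebraic way to replace a symmetric monoidal category or 2-category by a stably equivalent one with faithful translations. The following solution appears as Theorem~\ref{thm:ft}.

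\begin{thm}\label{thm:intro-ft}
Let $M$ be a symmetric monoidal category or bicategory. Identify two parallel cells of top dimension if they become equal after translation by some object. The quotient $M^\ft$ is symmetric monoidal and has faithful translations, and the natural map $M\to M^\ft$ is a stable equivalence.
\end{thm}

The same idea works in every dimension. Lehner \cite{Leh24} associates to an $E_\infty$-space $M$ an $\infty$-category $\bG M$ whose realization is the group completion $M^\gp$. For an $n$-truncated $M$, the analogue of Quillen's construction is the homotopy $n$-category $h_n\bG M$. The following is proved in Section~\ref{sec:higher}.

\begin{thm}\label{thm:higher}
Let $n\ge1$ and let $M$ be an $n$-truncated $E_\infty$-space. Then $|\bG M|\to|h_n\bG M|$ is an equivalence. In particular, Quillen's $S^\inv S$ is a group completion of every symmetric monoidal groupoid $S$.
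\end{thm}

\subsection{Relation to other forms of group completion}

The closest work since \cite{GJO21} is \cite{Leh24}. Lehner's theorem needs no faithfulness, because $\bG M$ retains the higher cells that $S^\inv S$ discards. For a groupoid $S$ he identifies $\bG S$ with $S^\inv S$ when translations are faithful. Theorem~\ref{thm:higher} shows that discarding those cells never changes the homotopy type. For arbitrary symmetric monoidal 1-categories, Thomason's homotopy colimits \cite{Tho82} provide larger categorical models. For arbitrary symmetric monoidal bicategories, \cite{GJO19} uses a zigzag through a topological group completion. The direct construction of the stable Postnikov 2-truncation in \cite[\S1.3]{GJO21} can now be applied to every $M$, using $\overline M$.

The construction $S^\inv X$, its formal properties, and the spectral sequence of a 2-functor are taken from \cite{GJO21}. Letting a groupoid act on an arbitrary category, and localizing the resulting spectral sequence, are ideas of Quillen \cite{Gra76}. For fibers, Chiche \cite{Chi15} obtains the conclusion of Theorem~\ref{thm:intro-comparison} for his prefibrations. See \cite{AHM26} for related work on free fibrations of $(\infty,2)$-categories.

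\subsection*{Outline}
Section~\ref{sec:opfib} proves Theorem~\ref{thm:intro-comparison}, and Section~\ref{sec:ss} applies it to the homology spectral sequence. Section~\ref{sec:SinvS} proves Theorems~\ref{thm:intro-ft}, \ref{thm:intro-sharp}(1), and~\ref{thm:main}, in that order. Section~\ref{sec:examples} gives the two counterexamples. Section~\ref{sec:higher} treats higher groupoids and is independent of the other sections.

\section{Opfibrations and Quillen's Theorem B}\label{sec:opfib}

In this section we compare strict and lax pullbacks. We work one hom-category at a time, which avoids constructing an inverse to the inclusion.

\subsection{2-categorical definitions and conventions}

All 2-categories are small. We write $\circ$ for composition of 1-cells and vertical composition of 2-cells, and $*$ for whiskering. For a 2-category $C$, let $NC$ be the normal oplax nerve. Let $N^dC$ be the diagonal of the double nerve, with $n$-simplices
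\[
N^d_nC=\coprod_{x_0,\dots,x_n}N_nC(x_0,x_1)\times\dots\times N_nC(x_{n-1},x_n).
\]
The two nerves have naturally homotopy equivalent realizations, and we call either one the classifying space of $C$. Lax and oplax transformations induce homotopies \cite{BC03,CCG10}. A \emph{weak equivalence} is a functor or 2-functor inducing a homotopy equivalence on classifying spaces. We write $H_*(C)$ for the integral homology of the classifying space.

\begin{defn}
A 2-functor $P\colon K\to L$ is an \emph{opfibration} if the following hold.
\begin{enumerate}
\item Each functor $P\colon K(x,y)\to L(Px,Py)$ is a Grothendieck fibration.
\item Each 1-cell $f\colon Px\to b$ has a lift $h\colon x\to\hat x$, with $Ph=f$, such that for every $y$ the functor
\begin{equation}\label{eq:opcart}
(h^*,P)\colon K(\hat x,y)\longrightarrow K(x,y)\times_{L(Px,Py)}L(b,Py)
\end{equation}
is an equivalence of categories. We call such a lift \emph{opcartesian}.
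\end{enumerate}
\end{defn}

Fibrations are isofibrations, so the strict pullback in \eqref{eq:opcart} is a bipullback. Thus these are the first two axioms of \cite[\S2.2]{GJO21}, which follows Buckley \cite{Buc14}. Their third axiom, on horizontal composites of cartesian 2-cells, is not needed here.

\begin{defn}
Given $P\colon K\to L$ and $F\colon J\to L$, the \emph{lax comma object} $P\dar F$ has the following cells.
\begin{itemize}
\item An object is a triple $[x,f,w]$ with $f\colon Px\to Fw$.
\item A 1-cell $[r,\alpha,t]\colon[x,f,w]\to[x',f',w']$ consists of $r\colon x\to x'$, $t\colon w\to w'$, and $\alpha\colon Ft\circ f\To f'\circ Pr$.
\item A 2-cell $[r,\alpha,t]\To[r',\alpha',t']$ is a pair $\phi\colon r\To r'$, $\gamma\colon t\To t'$ with $(f'*P\phi)\circ\alpha=\alpha'\circ(F\gamma*f)$.
\end{itemize}
The strict pullback $\pb(P,F)$ is included as the cells whose middle coordinates are identities. If $F$ is the inclusion of an object $b$, we write $P\dar b$ and omit the last coordinate. Composition with $g\colon b\to b'$ gives the \emph{base change} 2-functor $g_*\colon P\dar b\to P\dar b'$.
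\end{defn}

\subsection{Comparison of pullbacks and lax comma objects}

The next lemma is proved by Quillen's argument for Theorem~A \cite{Qui73}; compare \cite{BC03}.

\begin{lem}\label{lem:adjoint}
Let $j\colon C\to D$ be a 2-functor. Suppose that for each $z\in D$ there are $z'\in C$ and $u\colon z\to jz'$ such that
\[
C(z',y)\to D(z,jy),\qquad r\mapsto jr\circ u,
\]
is a weak equivalence for every $y\in C$. Then $j$ is a weak equivalence.
\end{lem}

\begin{proof}
Replace each hom-category by its nerve, and form the bisimplicial space
\[
Z(j)_{m,n}=\coprod D(z_0,z_1)\times\dots\times D(z_{m-1},z_m)\times D(z_m,jy_0)\times C(y_0,y_1)\times\dots\times C(y_{n-1},y_n).
\]
Its realization projects to both $|N^dC|$ and $|N^dD|$.

For fixed $y_0$, the simplicial space
\[
[m]\mapsto\coprod D(z_0,z_1)\times\dots\times D(z_m,jy_0)
\]
has an extra degeneracy and contractible realization. So the projection to $|N^dC|$ is an equivalence. For fixed $z=z_m$, the hypothesis gives a levelwise weak equivalence
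\[
\coprod C(z',y_0)\times\dots\times C(y_{n-1},y_n)\longrightarrow\coprod D(z,jy_0)\times\dots\times C(y_{n-1},y_n)
\]
of simplicial spaces in $n$. The source has an extra degeneracy and contractible realization. So the projection to $|N^dD|$ is also an equivalence.

The same holds for $Z(1_D)$. The map $Z(j)\to Z(1_D)$ induced by $j$ covers the identity of $|N^dD|$ under one projection, so it is an equivalence. It covers $|N^dj|$ under the other.
\end{proof}

\begin{thm}\label{thm:comparison}
If $P\colon K\to L$ is an opfibration and $F\colon J\to L$ is any 2-functor, then $\pb(P,F)\to P\dar F$ is a weak equivalence.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:adjoint}. For $z=[x,f,w]$, choose an opcartesian lift $h\colon x\to\hat x$ of $f$, and put $z'=(\hat x,w)$ and $u=[h,1,1]$. Fix an object $(y,w')$ of the pullback. Let
\[
G\colon J(w,w')\to L(Px,Py),\qquad t\mapsto Ft\circ f.
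\]
The category $(P\dar F)(z,[y,1,w'])$ is the ordinary comma category $\mathcal C$ of triples $[r,\alpha,t]$ with $\alpha\colon Gt\To Pr$. The functor in Lemma~\ref{lem:adjoint} factors as
\[
K(\hat x,y)\times_{L(Fw,Py)}J(w,w')\xrightarrow{\ h^*\times1\ }K(x,y)\times_{L(Px,Py)}J(w,w')\hookrightarrow\mathcal C .
\]
The first functor is the pullback of \eqref{eq:opcart} along $J(w,w')\to L(Fw,Py)$. Since \eqref{eq:opcart} is an equivalence between isofibrations over $L(Fw,Py)$, its pullback is an equivalence.

The second functor has a right adjoint. Indeed, given $[r,\alpha,t]$, choose a cartesian lift $\alpha^*r\To r$ of $\alpha$. A morphism $[r_0,1,t_0]\to[r,\alpha,t]$ is a pair $(\phi,\gamma)$ with $P\phi=\alpha\circ G\gamma$. Such a $\phi$ factors uniquely through a 2-cell $r_0\To\alpha^*r$ over $G\gamma$. So $(\alpha^*r,t)$ has the required universal property. Both functors are therefore weak equivalences.
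\end{proof}

\begin{cor}\label{cor:B}
Let $P\colon K\to L$ be an opfibration whose base change 2-functors are all weak equivalences. Then $P^\inv(b)\to K\to L$ induces a homotopy fiber sequence for every $b\in L$.
\end{cor}

\begin{proof}
Under this hypothesis on base change, Cegarra's Theorem~B says that $P\dar b\to K\to L$ induces a homotopy fiber sequence (\cite{Ceg11}, in the form stated in \cite[\S2.4]{GJO21}). Apply Theorem~\ref{thm:comparison}.
\end{proof}

\section{Homology spectral sequence for an opfibration}\label{sec:ss}

We recall the spectral sequence of a 2-functor $P\colon K\to L$, and then identify its $E^2$ page when $P$ is an opfibration.

A simplex $\sigma\in N_pL$ is a 2-functor $\mathcal O(p)\to L$ out of the 2-truncated oriental, with vertices $\sigma_j$ and edges $\sigma_{jk}$. Let $P\dar\sigma$ be the lax comma object of the diagonal $\Delta P\colon K\to\mathrm{Oplax}(\mathcal O(p),L)$ and the object $\sigma$. Its objects are pairs $[x,f]$, where $f$ is an oplax cone with legs $f_j\colon Px\to\sigma_j$ and 2-cells $f_{jk}\colon f_k\To\sigma_{jk}\circ f_j$. Simplicial operators act by restricting cones. In particular there are 2-functors $\ev_j\colon P\dar\sigma\to P\dar\sigma_j$.

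\begin{thm}[{\cite[\S\S2.3, 3.2, 3.3]{GJO21}}]\label{thm:gjo-ss}
Let $P\colon K\to L$ be any 2-functor.
\begin{enumerate}
\item Each $\ev_0\colon P\dar\sigma\to P\dar\sigma_0$ is a weak equivalence.
\item There is a first quadrant spectral sequence with
\[
E^1_{p,q}=\bigoplus_{\sigma\in N_pL}H_q(P\dar\sigma),\qquad E^2_{p,q}=H_p\big(L;H_q(P\dar-)\big),
\]
converging to $H_{p+q}(K)$.
\end{enumerate}
\end{thm}

This is a spectral sequence of the bisimplicial set of pairs $(\omega,\delta)\in N_qK\times N_{q+1+p}L$ in which the front $q$-face of $\delta$ is $P\omega$. The abutment is identified by projecting to $\omega$. The spectral sequence is therefore natural for commutative squares of 2-functors.

\begin{cor}\label{cor:ss}
If $P$ is an opfibration, then the coefficient system in Theorem~\ref{thm:gjo-ss} is $\sigma\mapsto H_q(P^\inv(\sigma_0))$. An operator $\varphi\colon[p']\to[p]$ acts by base change along $\sigma_{0,\varphi(0)}$. For $b\in L$, the composite $H_q(P^\inv(b))\to E^2_{0,q}\to H_q(K)$ is induced by the inclusion of the fiber.
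\end{cor}

\begin{proof}
The first claim follows from Theorems~\ref{thm:comparison} and~\ref{thm:gjo-ss}(1). For the second, note that $\ev_0\circ\varphi^*=\ev_{\varphi(0)}$, and that the 1-cells $[1_x,f_{0j}]$ form a 2-natural transformation $\ev_j\To(\sigma_{0j})_*\circ\ev_0$. The third follows from naturality for the map from $P^\inv(b)\to *$ to $P$.
\end{proof}

\section{Group completion and \texorpdfstring{$S^\inv S$}{S-1S}}\label{sec:SinvS}

After recalling the construction $S^\inv X$, we show that imposing faithful translations on $X$ does not change localized homology. We then show that, once this is done, $S^\inv X\to S^\inv *$ is an opfibration. Theorem~\ref{thm:main} follows from the resulting spectral sequence.

\subsection{Background on permutative Gray monoids and $S^\inv X$}

We follow \cite[\S4.1]{GJO21}. A \emph{permutative Gray monoid} $S$ is a monoid for the Gray tensor product, with unit $e$, together with a 2-natural symmetry $\beta_{s,t}\colon st\to ts$ satisfying the involution and hexagon axioms. We denote its sum by juxtaposition and its interchange 2-cells by $\Sigma$. One has $\beta_{e,s}=1$, and $\Sigma_{f,g}$ is an identity if $f$ or $g$ is an identity or a component of $\beta$. We call $S$ a \emph{2-groupoid} if its 2-cells are invertible and its 1-cells are equivalences.

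An \emph{action} of $S$ on a 2-category $X$ is a unital and associative 2-functor $S\otimes X\to X$ for which the isomorphisms $\beta_{s,t}x\colon stx\to tsx$ are 2-natural in $x$. For example, $S$ acts on itself. We say that $X$ has \emph{faithful translations} if each 2-functor $x\mapsto sx$ is faithful on hom-categories. A 1-cell of $S$ induces a pseudonatural transformation between translations, so the commutative monoid $\pi_0S$ acts on $H_*(X)$.

A strict functor $M\to M'$ is a \emph{group completion} if it exhibits $\pi_0M'$ as the Grothendieck group of $\pi_0M$, and exhibits $H_*(M';k)$ as $[\pi_0M]^\inv H_*(M;k)$ for every commutative ring $k$. If $\pi_0M'$ is a group, it suffices to check the condition on integral homology. Indeed, $H_0$ then determines $\pi_0$, and the case of general $k$ follows from the universal coefficient sequence and exactness of localization.

A symmetric monoidal functor is a \emph{stable equivalence} if it induces an isomorphism on $[\pi_0]^\inv H_*$. By the group completion theorem \cite{MS76} and Whitehead's theorem for $H$-spaces, this is the same as inducing an equivalence of $K$-theory spectra.

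\begin{defn}[{\cite[\S4.2]{GJO21}}]
Let $S$ act on $X$. The 2-category $S^\inv X$ has the following cells.
\begin{itemize}
\item An object is a pair $(a,x)\in S\times X$.
\item A 1-cell $(s,\alpha,\phi)\colon(a,x)\to(b,y)$ consists of $s\in S$, $\alpha\colon sa\to b$, and $\phi\colon sx\to y$.
\item A 2-cell $(s,\alpha,\phi)\To(s',\alpha',\phi')$ is a class $\cl{p,A,F}$, where $p\colon s\to s'$, $A\colon\alpha\To\alpha'\circ pa$, and $F\colon\phi\To\phi'\circ px$. The identifications are
\begin{equation}\label{eq:relation}
\cl{p,A,F}=\cl{q,\ (\alpha'*\Theta a)\circ A,\ (\phi'*\Theta x)\circ F}
\end{equation}
for invertible 2-cells $\Theta\colon p\To q$ in $S$.
\end{itemize}
Composition and whiskering are given by
\begin{align}
(t,\gamma,\psi)\circ(s,\alpha,\phi)&=(ts,\ \gamma\circ t\alpha,\ \psi\circ t\phi),\notag\\
\cl{p',A',F'}\circ\cl{p,A,F}&=\cl{p'\circ p,\ (A'*pa)\circ A,\ (F'*px)\circ F},\label{eq:vertical}\\
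(t,\gamma,\psi)*\cl{p,A,F}&=\cl{tp,\ \gamma*tA,\ \psi*tF},\label{eq:left}\\
\cl{q,B,G}*(s,\alpha,\phi)&=\cl{qs,\ (\gamma'*\Sigma_{q,\alpha})\circ(B*t\alpha),\ (\psi'*\Sigma_{q,\phi})\circ(G*t\phi)},\label{eq:right}
\end{align}
where $\cl{q,B,G}\colon(t,\gamma,\psi)\To(t',\gamma',\psi')$.
\end{defn}

When $X=*$ we omit the last coordinate, and we write $\rho\colon S^\inv X\to S^\inv *$ for the projection. For each $b\in S$ there is a 2-functor $j_b\colon X\to\rho^\inv(b)$ given by
\[
x\mapsto(b,x),\qquad\phi\mapsto(e,1,\phi),\qquad F\mapsto\cl{1,1,F}.
\]
We write $i\colon X\to S^\inv X$ for $j_e$ followed by the inclusion.

\begin{thm}[{\cite[\S4.2]{GJO21}}]\label{thm:gjo}
Let $S$ be any permutative Gray monoid, acting on any 2-category $X$.
\begin{enumerate}
\item The 2-category $S^\inv X$ and the 2-functor $i$ are natural in strict functors of $S$ and equivariant 2-functors of $X$.
\item There is an action of $S$ on $S^\inv X$ in which an object $u$ acts by
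\begin{gather*}
\xi_u(a,x)=(a,ux),\qquad\xi_u(s,\alpha,\phi)=(s,\alpha,u\phi\circ\beta_{s,u}x),\\
\xi_u\cl{p,A,F}=\cl{p,A,uF*\beta_{s,u}x}.
\end{gather*}
Each $\xi_u$ is a weak equivalence.
\item If the 2-cells of $S$ are invertible, then $S^\inv *$ is contractible.
\item The 2-category $S^\inv S$ is a permutative Gray monoid, $i$ is a strict functor, and all translations of $S^\inv S$ are weak equivalences.
\end{enumerate}
\end{thm}

Note that $\rho\circ\xi_u=\rho$ and $\xi_u(j_bx)=j_b(ux)$ for all cells $x$ of $X$. The structure in (4) is as follows. Right translation by $(a',x')$ adds $a'$ and $x'$ on the right of the last two coordinates of a cell. Left translation is given by
\begin{align*}
(s,\alpha,\phi)&\mapsto(s,\ a'\alpha\circ\beta_{s,a'}a,\ x'\phi\circ\beta_{s,x'}x),\\
\cl{p,A,F}&\mapsto\cl{p,\ a'A*\beta_{s,a'}a,\ x'F*\beta_{s,x'}x}.
\end{align*}
In particular, left translation by $i(u)$ is $\xi_u$. The symmetry is $(e,\beta,\beta)$. The interchange 2-cells have the form $\cl{\beta_{s,s'},A,F}$ with $A$ and $F$ invertible.

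\subsection{Imposing faithful translations}

\begin{defn}
Let $S$ act on $X$. Parallel 2-cells $F,F'$ of $X$ are \emph{stably equal}, written $F\sim F'$, if $uF=uF'$ for some object $u\in S$.
\end{defn}

\begin{lem}\label{lem:congruence}
Any finite collection of pairs of stably equal 2-cells is equalized by a single object of $S$. The relation $\sim$ is an equivalence relation, compatible with both compositions and with translations. The quotient 2-category $X^\ft=X/{\sim}$ inherits an action of $S$ and has faithful translations.
\end{lem}

\begin{proof}
If $u$ equalizes $F$ and $F'$, then so does $vu$ for every $v$. So does $uv$, since the translations by $uv$ and $vu$ are 2-naturally isomorphic. A product of equalizing objects therefore proves the first claim. Transitivity and compatibility with composition follow, and $F\sim F'$ implies $vF\sim vF'$.

A 2-functor $S\otimes X\to X$ is specified by its restrictions to each variable and its interchange 2-cells, subject to equations. These data all descend to $X^\ft$. Finally, $vF\sim vF'$ implies $F\sim F'$, so translations are faithful in the quotient.
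\end{proof}

\begin{lem}\label{lem:torsion}
Let $S$ act on $Y$ and $Z$, and let $f\colon Y\to Z$ be a 2-functor commuting with translations. Suppose that $f$ is bijective on objects and 1-cells, is surjective on 2-cells, and identifies only stably equal 2-cells. Then $f$ induces an isomorphism
\[
[\pi_0S]^\inv H_*(Y)\cong[\pi_0S]^\inv H_*(Z).
\]
\end{lem}

\begin{proof}
The map $N^dY\to N^dZ$ is surjective in each degree, since arbitrary lifts of composable 2-cells are composable. The induced chain map is thus surjective. Its kernel $C$ is spanned by differences of simplices with the same image. Two such simplices have the same objects and 1-cells, and their corresponding 2-cells are stably equal.

A chain in $C$ involves only finitely many of these pairs of 2-cells. By Lemma~\ref{lem:congruence} it is annihilated by some object of $S$. By the long exact sequence, every element of the kernel or cokernel of $H_*(f)$ is annihilated by some element of $\pi_0S$.
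\end{proof}

\begin{thm}\label{thm:ft}
Let $M$ be a permutative Gray monoid. Then $M^\ft$ is a permutative Gray monoid with faithful translations, and $M\to M^\ft$ is a natural strict functor and a stable equivalence. The corresponding statements hold for symmetric monoidal bicategories, and for symmetric monoidal categories with morphisms in place of 2-cells.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:congruence} to the action of $M$ on itself. Right translations also preserve $\sim$, by associativity, so the sum and symmetry descend. Strict functors preserve $\sim$, which gives naturality. The quotient map is a stable equivalence by Lemma~\ref{lem:torsion}. For a permutative category the same proofs apply, using the ordinary nerve.

Now let $M$ be a symmetric monoidal bicategory, and define $\sim$ using the translations $u\otimes-$. Pseudonaturally equivalent pseudofunctors identify the same pairs of parallel 2-cells. Hence every symmetric monoidal pseudofunctor preserves $\sim$, and a symmetric monoidal biequivalence also reflects it.

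Choose such a biequivalence from $M$ to a permutative Gray monoid $M'$. It follows that $\sim$ is compatible with the compositions and the monoidal product of $M$. So $M^\ft$ is symmetric monoidal, with structure 2-cells the classes of those of $M$, and it is functorial in $M$. The induced map $M^\ft\to(M')^\ft$ is a biequivalence, so the remaining claims follow from the strict case. Symmetric monoidal categories are treated in the same way.
\end{proof}

\begin{lem}\label{lem:reduce}
For any action of $S$ on $X$, the quotient map induces isomorphisms
\[
[\pi_0S]^\inv H_*(X)\cong[\pi_0S]^\inv H_*(X^\ft)\qquad\text{and}\qquad H_*(S^\inv X)\cong H_*(S^\inv X^\ft).
\]
\end{lem}

\begin{proof}
The first is Lemma~\ref{lem:torsion}. For the second, the 2-functor $S^\inv X\to S^\inv X^\ft$ commutes with each $\xi_u$, is bijective on objects and 1-cells, and is surjective on 2-cells. Suppose two 2-cells have the same image. After changing a representative by \eqref{eq:relation}, they are $\cl{p,A,F}$ and $\cl{p,A,F'}$ with $F\sim F'$. If $uF=uF'$, then $\xi_u$ equalizes them. So Lemma~\ref{lem:torsion} applies. By Theorem~\ref{thm:gjo}(2), localization changes neither homology group.
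\end{proof}

\subsection{The canonical projection is an opfibration}

\begin{defn}\label{defn:rigid}
A permutative Gray monoid $S$ is \emph{stably rigid} if it has the following property. Whenever $A\colon\alpha\To\gamma\circ p$ is a 2-cell and $\Theta\colon p\To p$ is an invertible 2-cell with $(\gamma*\Theta)\circ A=A$, we have $\Theta\sim1_p$.
\end{defn}

Every 2-groupoid is stably rigid: we cancel $A$ and use that whiskering with the equivalence $\gamma$ is faithful. So is every $S$ whose hom-categories are posets.

\begin{lem}\label{lem:param}
Suppose that $S$ is stably rigid and $X$ has faithful translations. Let $(s,\alpha,\phi)$ and $(s',\alpha',\phi')$ be 1-cells $(a,x)\to(b,y)$ in $S^\inv X$. Fix a representative $(p,A)$ of a 2-cell $(s,\alpha)\To(s',\alpha')$ in $S^\inv *$. Then $F\mapsto\cl{p,A,F}$ is a bijection from the 2-cells $\phi\To\phi'\circ px$ of $X$ to the 2-cells $(s,\alpha,\phi)\To(s',\alpha',\phi')$ lying over $\cl{p,A}$.
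\end{lem}

\begin{proof}
Surjectivity follows from \eqref{eq:relation}. If $\cl{p,A,F}=\cl{p,A,F'}$, then there is an invertible $\Theta\colon p\To p$ with
\[
(\alpha'*\Theta a)\circ A=A\qquad\text{and}\qquad(\phi'*\Theta x)\circ F=F'.
\]
Stable rigidity, applied to $\Theta a$, gives an object $u$ with $u\Theta a=1$. By 2-naturality of $\beta$ we get $ua\Theta=1$, and hence $ua(\Theta x)=1$ in $X$. Since $X$ has faithful translations, $\Theta x=1$. Therefore $F=F'$.
\end{proof}

\begin{prop}\label{prop:opfib}
Suppose that $S$ is stably rigid and $X$ has faithful translations. Then $\rho\colon S^\inv X\to S^\inv *$ is an opfibration, and each $j_b\colon X\to\rho^\inv(b)$ is an isomorphism. Under the resulting weak equivalences $X\to\rho\dar b$, base change along $(s,\alpha)$ is homotopic to translation by $s$.
\end{prop}

\begin{proof}
The 2-functor $j_b$ is visibly bijective on objects and 1-cells. It is bijective on 2-cells by Lemma~\ref{lem:param} with $(p,A)=(1,1)$.

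Next, take a 1-cell $(s',\alpha',\phi')$ and a 2-cell $\cl{p,A}\colon(s,\alpha)\To(s',\alpha')$. We claim that
\[
\cl{p,A,1}\colon(s,\alpha,\phi'\circ px)\To(s',\alpha',\phi')
\]
is cartesian. Fix a parallel 1-cell $(t,\gamma,\psi)$ and a 2-cell $\cl{r,C}\colon(t,\gamma)\To(s,\alpha)$. By \eqref{eq:vertical},
\[
\cl{p,A,1}\circ\cl{r,C,H}=\cl{p\circ r,\ (A*ra)\circ C,\ H}.
\]
By Lemma~\ref{lem:param}, the 2-cells $H\colon\psi\To\phi'\circ px\circ rx$ parametrize both the lifts of $\cl{r,C}$ and the lifts of $\cl{p,A}\circ\cl{r,C}$ with these endpoints. Composition with $\cl{p,A,1}$ is therefore a bijection between the two sets of lifts, which proves the claim.

Now take $(s,\alpha)\colon a\to b$ and $x\in X$, and put
\[
h_x=(s,\alpha,1)\colon(a,x)\to(b,sx).
\]
We show that \eqref{eq:opcart} is an isomorphism for $h_x$ and any target $(c,y)$. An object of the strict pullback consists of $(t,\gamma)\colon b\to c$ and $\psi\colon tsx\to y$. This is exactly a 1-cell $(t,\gamma,\psi)\colon(b,sx)\to(c,y)$. Over a 2-cell $\cl{q,B}$, Lemma~\ref{lem:param} parametrizes the morphisms on both sides by the 2-cells $G\colon\psi\To\psi'\circ qsx$. On the pullback side we use the representative of $\cl{q,B}*(s,\alpha)$ given by \eqref{eq:right}. That formula shows that whiskering with $h_x$ leaves $G$ unchanged, since $\Sigma_{q,1}=1$. Thus $h_x$ is opcartesian.

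Finally, for a 1-cell $\phi\colon x\to x'$ and a 2-cell $F\colon\phi\To\phi'$, formulas \eqref{eq:left} and \eqref{eq:right} give
\[
h_{x'}\circ j_a\phi=(s,\alpha,s\phi)=j_b(s\phi)\circ h_x,\qquad h_{x'}*j_aF=\cl{1,1,sF}=j_b(sF)*h_x.
\]
So the 1-cells $[h_x,1]\colon[(a,x),(s,\alpha)]\to[(b,sx),1]$ of $\rho\dar b$ are 2-natural in $x$. They give the required homotopy.
\end{proof}

\begin{thm}\label{thm:technical}
Let $S$ be a stably rigid permutative Gray monoid acting on any 2-category $X$. There is a first quadrant spectral sequence
\[
E^2_{p,q}=H_p\big(S^\inv *\,;\,[\pi_0S]^\inv H_q(X)\big)\Longrightarrow H_{p+q}(S^\inv X)
\]
with constant coefficients, whose edge map on the column $p=0$ is induced by $i$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] The 2-category $S^\inv *$ is acyclic.
\item[(b)] For every $X$ with an action of $S$, the map $[\pi_0S]^\inv H_*(X)\to H_*(S^\inv X)$ is an isomorphism.
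\item[(c)] The functor $i\colon S\to S^\inv S$ is a group completion.
\end{enumerate}
They hold if the 2-cells of $S$ are invertible, and in particular for every 2-groupoid $S$.
\end{thm}

\begin{proof}
To construct the spectral sequence we may assume, by Lemma~\ref{lem:reduce}, that $X$ has faithful translations. By Proposition~\ref{prop:opfib} and Corollary~\ref{cor:ss}, the spectral sequence of $\rho$ has
\[
E^1_{p,q}\cong\bigoplus_{\sigma\in N_p(S^\inv *)}H_q(X).
\]
The 2-functors $\xi_u$ act on it by naturality. This identification of $E^1$ is equivariant, because $\ev_0$ and the $j_b$ are. So from $E^1$ onward we have a spectral sequence of $\pi_0S$-modules. We localize at $\pi_0S$. This is exact, and it leaves the abutment unchanged by Theorem~\ref{thm:gjo}(2).

The localized coefficient system has value $\Lambda_q=[\pi_0S]^\inv H_q(X)$ on each simplex $\sigma$. If $\sigma_{0,\varphi(0)}=(s,\alpha)\colon a\to b$, then $\varphi$ acts by multiplication by $[s]$. The 1-cell $\alpha\colon sa\to b$ shows that $[s][a]=[b]$ in $\pi_0S$. Multiplication by $[\sigma_0]^\inv$ is therefore an isomorphism to the constant system $\Lambda_q$, and it is the identity at the vertex $e$. The 1-cells $(b,1)\colon e\to b$ show that $S^\inv *$ is connected, so $E^2_{0,q}=\Lambda_q$. The edge map is induced by $i$, by Corollary~\ref{cor:ss}.

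If (a) holds, the spectral sequence is concentrated in the column $p=0$, which gives (b). Taking $X=S$ gives (c), since $\pi_0(S^\inv S)$ is a group by Theorem~\ref{thm:gjo}(4).

Suppose that (c) holds, and take $X=S$. The edge map is an isomorphism. So no nonzero differential ends in the column $p=0$, and $E^\infty_{p,q}=0$ for $p>0$. Suppose $n>0$ is minimal with $H_n(S^\inv *)\ne0$. The columns $0<p<n$ vanish, so $E^\infty_{n,0}=E^2_{n,0}$. But $E^2_{n,0}\ne0$, because $\Lambda_0=\bZ[(\pi_0S)^\gp]$ is a nonzero free abelian group. This contradiction proves (a). The last assertion is Theorem~\ref{thm:gjo}(3).
\end{proof}

\subsection{Group completion of an arbitrary permutative Gray monoid}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translations preserve equivalences and invertible 2-cells, and the cells $\beta$ and $\Sigma$ are invertible. So $M^\simeq$ is a permutative Gray monoid and a 2-groupoid, and it acts on $M$ by restriction.

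The 2-category $\overline M$ is a sub-2-category of $M^\inv M$. It contains all objects, the 1-cells $(s,\alpha,\phi)$ with $\alpha$ an equivalence, and the 2-cells $\cl{p,A,F}$ between these with $p$ an equivalence and $A$ invertible. The identifications \eqref{eq:relation} are the same in both, since they use only invertible $\Theta$.

By the formulas following Theorem~\ref{thm:gjo}, $\overline M$ is closed under left and right translations. It also contains the symmetries, the interchange 2-cells, and their inverses. It is therefore a permutative Gray monoid, and $i\colon M\to\overline M$ is a strict functor. Strict functors preserve equivalences and invertible 2-cells, so this construction is natural. This proves (1).

The 1-cell $(xa,1,\beta_{x,a})\colon(e,e)\to(xa,ax)$ lies in $\overline M$, and its target is the sum of $(x,a)$ and $(a,x)$. So $\pi_0\overline M$ is a group. Theorem~\ref{thm:technical}, with $S=M^\simeq$ and $X=M$, gives
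\[
[\pi_0M^\simeq]^\inv H_*(M)\cong H_*(\overline M).
\]
The map $\pi_0M^\simeq\to\pi_0M$ is surjective, so the left side is $[\pi_0M]^\inv H_*(M)$. This proves (2). If $M$ is a 2-groupoid, then $M^\simeq=M$ and $\overline M=M^\inv M$.
\end{proof}

\section{Failure of \texorpdfstring{$S^\inv S$}{S-1S} for noninvertible cells}\label{sec:examples}

In this section we prove Theorem~\ref{thm:intro-sharp}(2). Both examples are strict symmetric monoidal 2-categories, regarded as permutative Gray monoids with identity interchange cells. Both have faithful translations.

\begin{exmp}[Noninvertible 2-cells]\label{ex:two}
Let $S$ have one object, one 1-cell, and $\bN$ as its set of 2-cells, with both compositions and the sum given by addition. Its classifying space is $K(\bZ,2)$. The only invertible 2-cell is the identity, so \eqref{eq:relation} makes no identifications. Thus $S^\inv S$ has one object, one 1-cell, and $\bN^2$ as its monoid of 2-cells. Its classifying space is $K(\bZ^2,2)$. Since $\pi_0S$ is trivial and the groups $H_2$ differ, $i$ is not a group completion.
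\end{exmp}

\begin{exmp}[Noninvertible 1-cells]\label{ex:one}
Let $D$ be the 2-category with two objects $c,d$, two nonidentity 1-cells $f,g\colon c\to d$, and one nonidentity 2-cell $\theta\colon1_c\To1_c$, satisfying $\theta\circ\theta=1$. Necessarily $f*\theta$ and $g*\theta$ are identities.

Let $S$ be the free strict symmetric monoidal 2-category on $D$. Its objects are finite lists of objects of $D$. There are 1-cells only between lists of the same length $m$, and
\[
S(v,w)=\coprod_{\pi\in\Sigma_m}\ \prod_{k=1}^mD(v_k,w_{\pi(k)}).
\]
The sum is concatenation, and $D$ embeds as the lists of length one. All 2-cells of $S$ are invertible, so $S^\inv *$ is contractible. We find a nonzero class in $[\pi_0S]^\inv H_3(S)$ that maps to zero in $H_3(S^\inv S)$.

\smallskip
\emph{Step 1: $H_3(D)\cong\bZ/2$.} Let $D_f$ and $D_g$ be obtained from $D$ by deleting $g$ and $f$, respectively. Each has a 2-natural transformation from the identity to the constant 2-functor at $d$, so each is contractible. Their nerves cover $N^dD$, and their intersection has classifying space $K(\bZ/2,2)\sqcup *$. The Mayer--Vietoris sequence gives $H_3(D)\cong H_2(K(\bZ/2,2))=\bZ/2$.

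\smallskip
\emph{Step 2: $H_3(D)\to[\pi_0S]^\inv H_3(S)$ is injective.} A simplex of $N^dS$ on lists of length $m$ determines, by following the permutations, an unordered collection of $m$ simplices of $N^dD$. Taking their sum defines a map of simplicial abelian groups $\tau\colon\bZ[N^dS]\to\bZ[N^dD]$, which restricts to the identity on $\bZ[N^dD]$. Translating by an object of $S$ only adds degeneracies of vertices to this sum. Hence $\tau_*(uz)=\tau_*(z)$ for all $z\in H_3(S)$ and $u\in S$. So no nonzero element of $H_3(D)$ is annihilated by a translation.

\smallskip
\emph{Step 3: $H_3(D)\to H_3(S^\inv S)$ is zero.} Let $\kappa\colon D\to D$ send $g$ to $f$ and fix all other generating cells. Define $\Phi\colon D\to S^\inv S$ by
\[
\Phi(v)=(v,v),\qquad\Phi(\phi)=(e,\kappa\phi,\phi),\qquad\Phi(\theta)=\cl{1,\theta,\theta}.
\]
The 1-cells $f$ and $1_d$ form a 2-natural transformation from $\kappa$ to the constant 2-functor at $d$. So $\Phi$ is homotopic to $i|_D$ followed by translation by $(d,e)$. That translation is a weak equivalence by Theorem~\ref{thm:gjo}(4). It therefore suffices to show that $H_3(\Phi)=0$.

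Define $\Psi\colon D\to S^\inv S$ by
\[
\Psi(c)=(e,e),\quad\Psi(d)=(d,d),\quad\Psi(f)=(c,f,f),\quad\Psi(g)=(c,f,g),\quad\Psi(\theta)=1.
\]
It factors through the category with two parallel arrows, whose classifying space is a circle. So $H_3(\Psi)=0$. Put $\eta_c=(c,1,1)\colon(e,e)\to(c,c)$ and $\eta_d=1$. Then $\Phi(f)\circ\eta_c=\Psi(f)$ and $\Phi(g)\circ\eta_c=\Psi(g)$. Also
\[
\Phi(\theta)*\eta_c=\cl{1_c,\theta,\theta}=\cl{1_c,1,1},
\]
by \eqref{eq:right} and by \eqref{eq:relation} with $\Theta=\theta$. Thus $\eta\colon\Psi\To\Phi$ is 2-natural, and $H_3(\Phi)=0$. We conclude that $S\to S^\inv S$ is not a group completion.
\end{exmp}

\section{Symmetric monoidal \texorpdfstring{$n$}{n}-groupoids}\label{sec:higher}

In this section we prove Theorem~\ref{thm:higher}, using the language of $\infty$-categories. We recall the following from \cite[Theorem~1.1 and \S3]{Leh24}. For an $E_\infty$-space $M$ there is a symmetric monoidal $\infty$-category $\bG M$, functorial in $M$, with a natural equivalence $|\bG M|\simeq M^\gp$. It is the total $\infty$-category of the left fibration classifying the diagonal action of $M$ on $M\times M$. Its objects are pairs $(a,x)$, and there is a fiber sequence
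\begin{equation}\label{eq:fiber}
\Map\big((a,x),(b,y)\big)\longrightarrow M\xrightarrow{\ s\mapsto(sa,sx)\ }M\times M
\end{equation}
over the point $(b,y)$. Translation by an object of $\bG M$ acts on \eqref{eq:fiber} by the identity of $M$ and by translation on $M\times M$.

The homotopy $n$-category $h_n\bG M$ is obtained by $(n-1)$-truncating the mapping spaces. It is symmetric monoidal because $h_n$ preserves finite products. For a symmetric monoidal groupoid $S$, the category $h_1\bG S$ is Quillen's $S^\inv S$ \cite[\S1]{Leh24}.

The following analogue of Lemma~\ref{lem:torsion} uses the telescopes of \cite{MS76,RW13}.

\begin{lem}\label{lem:telescope}
Let $f\colon\mathcal C\to\mathcal D$ be an essentially surjective symmetric monoidal functor of small $\infty$-categories. Suppose that each map $\Map(x,y)\to\Map(fx,fy)$ is surjective on $\pi_k$, for all $k\ge0$ and all basepoints. Suppose also that any two elements of $\pi_k$ with the same image become equal after translation by some object of $\mathcal C$. Then $|f|$ induces an isomorphism on $[\pi_0]^\inv H_*$.
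\end{lem}

\begin{proof}
Let $J$ be a set of representatives for the objects of $\mathcal C$. Each element of $J$ defines an $E_1$-map from $\bN$ to the core $\mathcal C^\simeq$. Since $\mathcal C^\simeq$ is an $E_\infty$-space, these multiply to an $E_1$-map from the free commutative monoid $\bN^{(J)}$. So $\bN^{(J)}$ acts on $\mathcal C$ and $\mathcal D$, compatibly with $f$.

Order $\bN^{(J)}$ coordinatewise, and let $m\le m'$ act by $m'-m$. This gives filtered diagrams with values $\mathcal C$ and $\mathcal D$. Mapping spaces and their homotopy groups commute with filtered colimits, so the hypotheses imply that $f$ induces an equivalence of colimits. Realization and homology also commute with filtered colimits, and the resulting colimits of homology groups are the stated localizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
We first construct $M^\ft$. Consider the $\infty$-category of pairs $(Y,R)$, where $Y$ is an $n$-type and $R$ is a local system of normal subgroups of $\pi_nY$. Its mapping spaces consist of the components of maps that preserve these subgroups. Let $Y/R$ be obtained by attaching $(n+1)$-cells along $R$ and $n$-truncating. The map $Y\to Y/R$ is an isomorphism on $\pi_k$ for $k<n$, and is the quotient by $R$ on $\pi_n$.

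For an $n$-type $Z$, the map $Z\to\Map(S^n,Z)$ is an inclusion of components. So $\Map(Y/R,Z)$ is the union of those components of $\Map(Y,Z)$ whose maps kill $R$. Thus $(Y,R)\mapsto Y/R$ is left adjoint to the functor equipping an $n$-type with the trivial subgroups. It preserves finite products, by inspection of homotopy groups.

Let $R_s\subseteq\pi_n(M,s)$ consist of the elements killed by some translation. As a directed union of kernels, it is a normal subgroup. These subgroups form a local system, and multiplication carries $R_s\times R_t$ into $R_{st}$. So $(M,R)$ is an $E_\infty$-monoid in pairs, and $M\to M^\ft=M/R$ is a map of $E_\infty$-spaces. Translations are injective on $\pi_nM^\ft$.

Lemma~\ref{lem:telescope} applies to $M\to M^\ft$, regarded as a functor of $\infty$-groupoids. By the group completion theorem, $M^\gp\to(M^\ft)^\gp$ is a homology isomorphism of grouplike $H$-spaces, and hence an equivalence. So $|\bG M|\to|\bG M^\ft|$ is an equivalence.

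By \eqref{eq:fiber} and injectivity of translations on $\pi_n$, the mapping spaces of $\bG M^\ft$ are $(n-1)$-truncated. We obtain a symmetric monoidal factorization
\[
\bG M\longrightarrow h_n\bG M\xrightarrow{\ f\ }\bG M^\ft,
\]
and it remains to show that $|f|$ is an equivalence.

Let $W\to W'$ be the map from $\Map((a,x),(b,y))$ in $\bG M$ to the corresponding mapping space in $\bG M^\ft$. Comparing the two sequences \eqref{eq:fiber}, each homotopy fiber of $W\to W'$ is a homotopy fiber of a map
\[
K(R_s,n)\longrightarrow K(R_b\times R_y,n).
\]
So $W\to W'$ is bijective on $\pi_k$ for $k<n-1$ and surjective on $\pi_{n-1}$. Two elements of $\pi_{n-1}W$ with the same image differ by the action of an element
\[
(r,r')\in R_b\times R_y\subseteq\pi_n\big(M\times M,(b,y)\big)
\]
in the long exact sequence of \eqref{eq:fiber}. Choose $u\in M$ whose translation kills both $r$ and $r'$. Then translation by $(u,u)$ equalizes the two elements.

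Thus Lemma~\ref{lem:telescope} applies to $f$. The realizations of its source and target are grouplike $H$-spaces, since $\pi_0|h_n\bG M|=\pi_0|\bG M|$. So $|f|$ is a homology isomorphism, and hence an equivalence.
\end{proof}

\end{document}
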